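\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\veps}{\varepsilon}
\newcommand*{\dg}{^{\circ}}
\newcommand*{\dl}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\slp}{\mathsf{slope}}
\DeclareMathOperator{\lin}{\mathsf{line}}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\sat}{sat}

\title{The saturation numbers of the Erd\H{o}s--Szekeres problem are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A planar point set is saturated for convex $n$-gons if it has no $n$ points in convex position and is maximal with this property. Dam\'asdi, Dong, Scheucher, and Zeng found such sets with $(7/8)\cdot 2^{n-2}$ points and asked how fast the smallest possible size grows. We show that it grows linearly. For every $n\ge 7$ there is a saturated set with at most $5n-5$ points, and $2n-4$ points are known to be necessary.

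We also answer the corresponding question for cups and caps. For all $k,\ell\ge 4$ we construct a set of at most $4k+4\ell-26$ points that is saturated for $k$-cups and $\ell$-caps, which is asymptotically within a factor of two of the known lower bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

An extremal problem asks how large a structure can be if it avoids a given pattern. Its \emph{saturation} version, which goes back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, asks how small such a structure can be if nothing can be added to it without creating the pattern.

Dam\'asdi, Keszegh, Malec, Tompkins, Wang, and Zamora~\cite{DKMTWZ} began the study of saturation for Ramsey-type theorems, among them those of Erd\H{o}s and Szekeres~\cite{ES35}. In some settings the two extremes coincide. This happens for monotone subsequences~\cite{DKMTWZ} and, as Dam\'asdi, Dong, Scheucher, and Zeng~\cite{DDSZ} proved, for monotone paths in ordered hypergraphs. For planar point sets it was shown in~\cite{DDSZ} that the extremes differ, but a gap between linear lower bounds and exponential upper bounds remained. We close this gap up to a constant factor in both geometric problems.

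\subsection{The Erd\H{o}s--Szekeres theorem on cups-versus-caps}

A planar point set is in \emph{general position} if no three of its points are collinear, and \emph{generic} if in addition its $x$-coordinates are distinct. A \emph{$k$-cup} consists of $k$ points such that, from left to right, the segments between consecutive points have increasing slopes. For an \emph{$\ell$-cap} the slopes decrease. A generic set with no $k$-cup and no $\ell$-cap is \emph{$(k,\ell)$-cup-cap-free}. By~\cite{ES35}, the largest size of such a set is $\ram_{\sf c}(k,\ell)=\binom{k+\ell-4}{k-2}$.

A $(k,\ell)$-cup-cap-free set is \emph{$(k,\ell)$-cup-cap-saturated} if no larger generic set containing it is $(k,\ell)$-cup-cap-free. We write $\sat_{\sf c}(k,\ell)$ for the least size of such a set. For $k,\ell\ge4$ it was proved in~\cite{DDSZ} that
\begin{equation}\label{eq:oldc}
2k+2\ell-14\le \sat_{\sf c}(k,\ell)\le \binom{k+\ell-4}{k-2}-2\binom{k+\ell-8}{k-4}.
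\end{equation}
Our first result shows that the lower bound has the right order.

\begin{theorem}\label{thm:c}
If $k,\ell\ge4$, then $\sat_{\sf c}(k,\ell)\le 4k+4\ell-26$. Hence $\sat_{\sf c}(k,\ell)=\Theta(k+\ell)$.
\end{theorem}

The upper bound in~\eqref{eq:oldc} comes from running the Erd\H{o}s--Szekeres recursion on a $(4,5)$-cup-cap-saturated set of eight points. Our construction is not recursive, although its shape was suggested by that example.

\subsection{The Erd\H{o}s--Szekeres problem on convex polygons}

We call $n$ points in convex position an \emph{$n$-gon}. Let $\ram_{\sf g}(n)$ be the largest size of a set in general position that is \emph{$n$-gon-free}. Erd\H{o}s and Szekeres~\cite{ES35,ES61} conjectured that $\ram_{\sf g}(n)=2^{n-2}$ and proved the lower bound. Suk~\cite{Suk} showed that $\ram_{\sf g}(n)\le 2^{n+o(n)}$; see~\cite{HMPT,HSS} for refinements.

An $n$-gon-free set is \emph{$n$-gon-saturated} if no larger set in general position containing it is $n$-gon-free, and $\sat_{\sf g}(n)$ is the least size of such a set. The problem of finding this number was raised in~\cite{DKMTWZ}, where it was left open whether it is polynomial in $n$. That paper solves the \emph{semisaturation} problem, in which $n$-gons are allowed and every added point must create a new one: the least possible size is $2n-4$. Thus
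\begin{equation}\label{eq:oldg}
2n-4\le \sat_{\sf g}(n)\le \tfrac78\cdot 2^{n-2}\qquad(n\ge7),
\end{equation}
where the upper bound is the main theorem of~\cite{DDSZ} and, to our knowledge, the best one known. Our main result is the following.

\begin{theorem}\label{thm:g}
If $n\ge7$, then $\sat_{\sf g}(n)\le 5n-5$. Hence $\sat_{\sf g}(n)=\Theta(n)$.
\end{theorem}

This improves~\eqref{eq:oldg} for all $n\ge8$. Theorems~\ref{thm:c} and~\ref{thm:g} together answer the question in~\cite{DDSZ} on the growth of the two saturation numbers, up to the leading constants, which we do not determine.

The construction of~\cite{DDSZ} follows~\cite{ES61} and lines up $n-1$ cup-cap-saturated clusters along a convex curve. By~\eqref{eq:oldc}, any set of this form has $\Omega(n^2)$ points. We keep the idea from~\cite{ES61} of forming polygons from a cup in one cluster and a cap in another, but we use only five clusters and arrange them cyclically. Each cluster is a single convex chain, and the points that can be added near it are controlled by the two clusters before it.

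\smallskip

We prove Theorem~\ref{thm:c} in Section~\ref{sec:cupcap} and Theorem~\ref{thm:g} in Section~\ref{sec:gon}. These sections are independent of each other. Section~\ref{sec:remarks} lists some open problems.

\section{Saturation for cups-versus-caps}\label{sec:cupcap}

We write $x(p)$ and $y(p)$ for the coordinates of $p$, and call $y(p)$ its \emph{height}. Cups and caps are listed from left to right. We repeatedly use the extension argument of~\cite{ES35}: if a set has no $k$-cup and $p,p'$ are the last (or first) two points of a $(k-1)$-cup in it, then all its points further to the right (or left) lie below $\lin(p,p')$. We assume $k,\ell\ge5$ until the end of the section.

\subsubsection*{Placing the points}

Put $m=\ell-4$, let $\veps>0$ be small in terms of $k$ and $\ell$, and put $\delta=\veps^2/10$. Define
\[
p_i=(i^2,i)\quad(1\le i\le m+1),\qquad h_i=p_i-(\veps,\veps^2)\quad(1\le i\le m).
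\]
The segment $h_ip_i$ has slope $\veps$. Two of these points with distinct indices determine a larger slope, and three with distinct indices form a cap. Far to the left, near height $1/4$, place a $(k-4)$-cup $C$ so small and flat that
\begin{equation}\label{eq:slopes}
0<\slp(c,c')<\slp(c'',z)<\veps^3
\end{equation}
for all $c,c',c''\in C$ with $c\ne c'$ and all points $z$ of the form $h_i$ or $p_i$. The set consisting of $C$ and all $h_i,p_i$ is the \emph{skeleton}, and $p_{m+1}$ is its \emph{tip}. Let $\Sigma$ be the vertical strip from one unit left of the skeleton to one unit right of it. We define $\ell-2=m+2$ \emph{thresholds} by
\[
\tau_1=-2,\qquad \tau_2=-1,\qquad \tau_{i+1}=i-\veps^2/2\quad(2\le i\le m),\qquad \tau_{m+2}=m+1/2 .
\]

Build a second skeleton, with its own strip and thresholds, after exchanging $k$ and $\ell$. Rotate it by $180\dg$ and translate it horizontally very far to the right. Then replace its tip by a tiny $(\ell-1)$-cap $G=(g_1,\dots,g_{\ell-1})$ with the following property:
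\begin{equation}\label{eq:fan}
\text{for $1\le s\le j\le \ell-2$, the height of $\lin(g_s,g_{j+1})$ is within $\delta$ of $\tau_j$ throughout $\Sigma$.}
\end{equation}
To get $G$, give $g_jg_{j+1}$ the slope of the line from the second tip to $(0,\tau_j)$, and make each edge much longer than all earlier ones. These slopes decrease with $j$, and they tend to $0$ as the distance between the skeletons grows. Symmetrically, replace $p_{m+1}$ by a tiny $(k-1)$-cup $B=(b_1,\dots,b_{k-1})$ aimed at the thresholds of the second skeleton.

Let $U$ and $U^*$ be the resulting left and right halves, and let $P=U\cup U^*$; see Figure~\ref{fig:cupcap}. We have $|U|=(k-4)+2m+(k-1)=2k+2\ell-13$, so
\[
|P|=4k+4\ell-26 .
\]
Rotation by $180\dg$ exchanges cups with caps and $U$ with $U^*$, so every statement below has a \emph{mirror} version in which $k$ and $\ell$ are exchanged. All slopes in the skeleton are positive, while the lines spanned by $B$ are almost horizontal. As the halves are far apart, we obtain:
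\begin{equation}\label{eq:sep}
\begin{gathered}
\text{a line through two points of $U$, not both in $B$, passes above $U^*$;}\\
\text{a line through two points of $B$ passes above $U\setminus B$.}
\end{gathered}
\end{equation}
Every height in $U$ differs from every threshold by more than $\delta$. The properties above therefore determine the orientation of every triple, and $P$ is generic.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray,dashed] (8.4,0.16)--(0,-0.45);
\draw[gray,dashed] (8.4,0.16)--(1.2,1.97);
\draw[gray,dashed] (8.4,0.16)--(2.1,3.01);
\draw[gray,dashed] (8.4,0.16)--(2.9,3.57);
\foreach \a in {0,180}{
\begin{scope}[rotate around={\a:(6.5,1.85)}]
\draw (0,0.1)--(0.25,0.11)--(0.5,0.16);
\draw (1.2,0.8)--(1.55,0.92)--(1.85,1.7)--(2.2,1.82)--(2.7,2.6)--(3.05,2.72);
\draw (3.8,3.85)--(4,3.72)--(4.2,3.63)--(4.4,3.57)--(4.6,3.54)--(4.8,3.53);
\foreach \x/\y in {0/0.1,0.25/0.11,0.5/0.16,1.2/0.8,1.55/0.92,1.85/1.7,2.2/1.82,2.7/2.6,3.05/2.72,3.8/3.85,4/3.72,4.2/3.63,4.4/3.57,4.6/3.54,4.8/3.53}
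{\fill (\x,\y) circle (1.3pt);}
\end{scope}}
\node at (0.2,0.45) {$C$};
\node at (0.95,0.95) {$h_1$};
\node at (1.85,0.8) {$p_1$};
\node at (3.5,2.75) {$p_m$};
\node at (4.5,3.95) {$B$};
\node at (8.5,-0.25) {$G$};
\node at (0.4,2.8) {$U$};
\node at (12.6,0.9) {$U^*$};
\end{tikzpicture}
\caption{The set $P$ for $k=\ell=7$, not to scale. Some lines spanned by $G$ are dashed.}
\label{fig:cupcap}
\end{figure}

\subsubsection*{Excluding long cups and caps}

The \emph{level} of a point of $U$ is the number of thresholds below it. Thus $C\cup\{h_1\}$ has level $2$, the point $h_i$ has level $i$ for $2\le i\le m$, the point $p_i$ has level $i+1$ for $1\le i\le m$, and $B$ has level $m+2=\ell-2$.

\begin{lemma}\label{lem:U}
The set $U$ contains no $k$-cup. A cap in $U$ that ends at a point of level $j$ has at most $j$ points.
\end{lemma}

\begin{proof}
By~\eqref{eq:sep}, a cup with two points in $B$ lies entirely in $B$. Any other cup may be viewed as a cup in the skeleton. In its part outside $C$, a segment $h_ip_i$ can only be the first edge. Since three points with distinct indices form a cap, this part has at most three points, and the cup has at most $k-1$.

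Now consider a cap with at least three points in the skeleton. It avoids $C$ by~\eqref{eq:slopes}, and a segment $h_ip_i$ can only be its last edge. So it has at most $i$ points if it ends at $h_i$, at most $i+1$ if it ends at $p_i$, and at most $m+1$ if it ends at the tip. Replacing the tip by the cup $B$ gains at most one point.
\end{proof}

\begin{lemma}\label{lem:cfree}
The set $P$ is $(k,\ell)$-cup-cap-free.
\end{lemma}

\begin{proof}
By symmetry it is enough to exclude $\ell$-caps. Lemma~\ref{lem:U} and its mirror version rule out those contained in $U^*$ and those with at most one point in $U^*$. In any other cap, let $z$ be the last point in $U$ and let $j$ be its level. The line through the next two points passes above $z$. By the mirror version of~\eqref{eq:sep}, these points are $g_s$ and $g_{r+1}$ for some $s\le r$, and all later points of the cap lie in $G$ too. By~\eqref{eq:fan} we have $r\ge j+1$. So the cap has at most $j+1+(\ell-1-r)\le \ell-1$ points.
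\end{proof}

\subsubsection*{Adding a point}

Suppose for a contradiction that $P\cup\{q\}$ is generic and $(k,\ell)$-cup-cap-free for some $q\notin P$. The point $q$ is to the left of $U^*$ or to the right of $U$, and by symmetry we may assume the former. Put $U^+=U\cup\{q\}$.

\begin{lemma}\label{lem:short}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $U^+$ contains no $(\ell-1)$-cap.
\item If $2\le j\le m+2$ and a $j$-cap in $U^+$ ends at a point $z\in\Sigma$, then $y(z)\ge\tau_j-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last two points of $B$ end the $(\ell-2)$-cap $p_1,\dots,p_m,b_{k-2},b_{k-1}$. Symmetrically, $g_1,g_2$ begin a $(k-2)$-cup in $U^*$. Every $z\in U^+$ lies above $\lin(g_1,g_2)$, since $\{z\}\cup G$ is not an $\ell$-cap. So $z,g_1$ begin a $(k-1)$-cup, and all points to the left of $z$ lie below $\lin(z,g_1)$. Hence every cap in $U^+$ can be extended by $g_1$, which proves (i).

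If $y(z)<\tau_j-\delta$ in (ii), then $z$ lies below $\lin(g_1,g_{j+1})$ by~\eqref{eq:fan}. The $j$-cap followed by $g_1,g_{j+1},\dots,g_{\ell-1}$ is then an $\ell$-cap.
\end{proof}

For $1\le i\le m$, let $D_i$ be the $(k-2)$-cup $C\cup\{h_i,p_i\}$. Every point of $U$ to the right of $p_i$ extends it. Any line spanned by $D_i$ has slope in $(0,\veps]$ and passes through or below $p_i$, so
\begin{equation}\label{eq:low}
\text{every line spanned by $D_i$ has height less than $i+1/4$ throughout $\Sigma$.}
\end{equation}

\begin{lemma}\label{lem:prefix}
Let $2\le i\le m+1$. If a cap $T$ in $U^+$ begins at a point $z$ to the right of $p_{i-1}$ and above $\lin(h_{i-1},p_{i-1})$, then $p_1,\dots,p_{i-1}$ followed by $T$ is a cap.
\end{lemma}

\begin{proof}
Since $D_{i-1}\cup\{z\}$ is a $(k-1)$-cup, the second point of $T$ lies below $\lin(p_{i-1},z)$. If $i\ge3$, then $D_{i-2}\cup\{p_{i-1}\}$ is a $(k-1)$-cup as well, so $z$ lies below $\lin(p_{i-2},p_{i-1})$.
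\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
We derive a contradiction from the existence of $q$. Write $h_{m+1}=b_1$ and consider the cups
\[
S_1=D_1\cup\{h_2\},\qquad S_i=\{h_i,p_i,h_{i+1}\}\quad(2\le i\le m),\qquad S_{m+1}=B .
\]
Let $i$ be the largest index in $\{2,\dots,m+1\}$ with $x(h_i)<x(q)$, and let $i=1$ if there is none. If $i\ge2$, then Lemma~\ref{lem:prefix} with $T=(h_i,q)$ gives an $(i+1)$-cap ending at $q$. So Lemma~\ref{lem:short}(ii) shows that
\begin{equation}\label{eq:high}
y(q)\ge \tau_{i+1}-\delta\qquad\text{if $i\ge2$ and $q\in\Sigma$.}
\end{equation}

We claim that $S_i\cup\{q\}$ is not a cup. For $i=1$ and $i=m+1$ this holds because it has $k$ points. For $2\le i\le m$, inequality~\eqref{eq:high} gives $y(q)-y(h_i)\ge 0.4\,\veps^2$, so both $h_iq$ and $h_ip_i$ have slope greater than $\veps^3$. If $S_i\cup\{q\}$ were a cup, then by~\eqref{eq:slopes} it would form a $k$-cup with $C$.

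Thus $S_i\cup\{q\}$ contains a $3$-cap $T$. Let $z$ be its last point. We next show that an $(i+2)$-cap in $U^+$ ends at $z$. For $i=1$ this cap is $T$. For $i\ge2$ it is given by Lemma~\ref{lem:prefix}, provided that the first point of $T$ lies above $\lin(h_{i-1},p_{i-1})$. This is clear for a point of $S_i$. If the first point is $q$, then $q\in\Sigma$, and it follows from~\eqref{eq:low}, \eqref{eq:high} and $\tau_{i+1}\ge i-1/2$. There are now four cases.
\begin{itemize}
\item If $i=m+1$, then the cap has $\ell-1$ points, contrary to Lemma~\ref{lem:short}(i).
\item If $i=m$ and $z=b_1$, then the cap extends by $b_2$, because $B$ is a $(k-1)$-cup. Again we get an $(\ell-1)$-cap in $U^+$.
\item If $i\le m$ and $z\in S_i\setminus\{b_1\}$, then $z$ has level at most $i+1$. So $y(z)<\tau_{i+2}-\delta$, contrary to Lemma~\ref{lem:short}(ii).
\item If $i\le m$ and $z=q$, then $q\in\Sigma$, and the other two points of $T$ lie in $D_i$ because $q$ is to the left of $h_{i+1}$. By~\eqref{eq:low} we have $y(q)<i+1/4<\tau_{i+2}-\delta$, which gives the same contradiction.
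\end{itemize}
Together with Lemma~\ref{lem:cfree}, this shows that $P$ is saturated, and proves the bound for $k,\ell\ge5$.

For $k=\ell=4$ the bound equals $\ram_{\sf c}(4,4)=6$. By symmetry, only $k=4<\ell$ remains. Here we take $C=\varnothing$, and we let $U^*=G$ be a cap satisfying~\eqref{eq:fan} near a distant point of the positive $x$-axis. For $B$ we take a tiny $3$-cup with very small positive slopes. All lines spanned by $U$ now pass above $G$, so by Lemma~\ref{lem:U} there is no $4$-cup. The arguments that exclude an $\ell$-cap, and a new point $q$ to the left of $G$, are unchanged. If $q$ is to the right of $U$, then the mirror version of Lemma~\ref{lem:short}(i), whose proof still applies, shows that $G\cup\{q\}$ has no $3$-cup. So it is an $\ell$-cap, a contradiction. Therefore $\sat_{\sf c}(4,\ell)\le 3\ell-6\le 4\ell-10$.

The matching order of magnitude from below is given by~\eqref{eq:oldc}.
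\end{proof}

\section{Saturation for convex polygons}\label{sec:gon}

We construct a set that leaves very little room for further points.

\begin{proposition}\label{prop:main}
For each $n\ge7$ there is an $n$-gon-free set $P_0$ of $5(n-3)$ points in general position such that every $n$-gon-free set $P\supseteq P_0$ in general position has at most $5(n-1)$ points.
\end{proposition}

A largest such $P$ is $n$-gon-saturated, so Theorem~\ref{thm:g} follows from this proposition and the lower bound in~\eqref{eq:oldg}.

We write $\dl{pq}$ for the line directed from $p$ to $q$. A \emph{chain} is a sequence of points that are the vertices of a convex polygon in counterclockwise order. Its \emph{chords} are the lines directed from an earlier point to a later one. Its \emph{edges} are the chords through consecutive points, so the side from the last point back to the first is not an edge. We will recognize convex position as follows.

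\begin{observation}\label{obs:hull}
Let $p,q$ be points of a finite set $S$. If all other points of $S$ lie to the left of $\dl{pq}$, then $p$ and $q$ are vertices of $\conv(S)$.
\end{observation}

\subsubsection*{Placing the points}

Let $\Pi$ be a regular pentagon of circumradius $1$ centered at the origin $o$, with vertices $v_0,\dots,v_4$ in counterclockwise order. Indices are taken modulo $5$. We measure \emph{directions at $v_i$} counterclockwise from the vector $v_{i+1}-v_i$. From $v_i$, the points $v_{i+1},v_{i+2},v_{i+3},v_{i+4}$ are seen in directions $0\dg,36\dg,72\dg,108\dg$, and $o$ is seen in direction $54\dg$.

Let $\veps>0$ be a sufficiently small absolute constant. Let $A_i$ be a chain of $n-4$ points that ends at $v_i$ and lies within distance $\veps^2$ of $v_i$, and whose chords all have direction within $\veps$ of $71\dg+180\dg$. Let $e_i$ be the point at distance $\veps/2$ from $v_i$ in direction $18\dg$. Then $e_i$ followed by $A_i$ is a chain $X_i$ of $n-3$ points. We call the $X_i$ \emph{clusters} and put $P_0=X_0\cup\dots\cup X_4$; see Figure~\ref{fig:gon}. Note that $\conv(P_0)=\Pi$.

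\begin{figure}[!ht]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,4}{
\begin{scope}[rotate=72*\i]
\draw[gray] (90:2.6)--(162:2.6);
\path (90:2.6) +(287:0.3) coordinate (a) +(234:0.9) coordinate (e);
\draw[line width=2pt] (90:2.6)--(a);
\draw (a)--(e);
\fill (e) circle (1.4pt);
\node at (90:2.9) {$v_{\i}$};
\end{scope}}
\draw[dashed,gray] (90:2.6)--++(234:4.2);
\draw[dashed,gray] (90:2.6)--++(285:5.3);
\node at (0.42,1.95) {$A_0$};
\node at (-0.35,1.62) {$e_0$};
\end{tikzpicture}
\caption{The five clusters, enlarged. The dashed rays indicate the lines spanned by $X_0$.}
\label{fig:gon}
\end{figure}

Up to an error of $O(\veps)$, the left side of a chord of $A_i$ consists of the points seen from $v_i$ in directions between $-109\dg$ and $71\dg$. For a chord starting at $e_i$, the range is from $-162\dg$ to $18\dg$. This gives the following description, which also shows that $P_0$ is in general position.

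\begin{observation}\label{obs:sides}
Every chord of $X_i$ has $X_{i+1}$ on its left and $X_{i+3}\cup X_{i+4}$ on its right. It has $X_{i+2}$ on its right if it starts at $e_i$, and on its left otherwise.
\end{observation}

\subsubsection*{Excluding large polygons}

\begin{lemma}\label{lem:gfree}
The set $P_0$ is $n$-gon-free.
\end{lemma}

\begin{proof}
Let $F\subseteq P_0$ be in convex position, and put $F_i=F\cap X_i$. We may assume that $F$ meets at least two clusters. Each cluster can be cut off from the others by a line, so each $F_i$ is consecutive along the polygon $F$.

Suppose first that $|F_i|\le2$ for all $i$. If $|F_i|=2$, then $F_i$ spans a side of $F$. By Observation~\ref{obs:sides}, $F$ then misses $X_{i+1}$ or misses both $X_{i+3}$ and $X_{i+4}$. Hence $|F|\le5$ if $F$ meets at least four clusters. Otherwise $|F|\le6<n$.

Now suppose that, say, $|F_0|\ge3$. All but one of the counterclockwise sides of the polygon $F_0$ are sides of $F$, and have $F\setminus F_0$ on their left.
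\begin{itemize}
\item If $e_0\notin F$, then one of these sides is a chord of $A_0$, so $F\setminus F_0\subseteq X_1\cup X_2$.
\item If $e_0\in F$, then among the other clusters, one side of $F_0$ at $e_0$ has only $X_1$ on its left and the other has only $X_2,X_3,X_4$. So one of these two is the exceptional side. The other one and a chord of $A_0$ are sides of $F$. Thus $F\setminus F_0\subseteq X_1$ or $F\setminus F_0\subseteq X_2$.
\end{itemize}
The same reasoning applies to any cluster with three points of $F$. Since $X_0$ is not among the two clusters following $X_1$ or the two following $X_2$, we get $|F_1|,|F_2|\le2$. If $e_0\in F$, then $|F|\le(n-3)+2$. If $e_0\notin F$, note that every chord of $X_1$ separates $X_0$ from $X_2$, so $|F_1|=2$ forces $F_2=\varnothing$. Hence $|F|\le(n-4)+3$.
\end{proof}

\subsubsection*{Locating the new points}

From now on, $P\supseteq P_0$ is an $n$-gon-free set in general position.

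\begin{lemma}\label{lem:locate}
Every point $q\in P$ lies in $\conv(X_i\cup X_{i+1})$ for some $i$. In particular, $P\subseteq\Pi$.
\end{lemma}

\begin{proof}
We may assume that $q\notin P_0$. Let $H_i$ be the open half-plane to the left of the first edge of $X_i$, and let $W_i\subseteq H_i$ be the set of points to the left of all edges of $X_i$. Up to an error of $O(\veps)$, the $H_i$ are the five outer half-planes of a regular pentagon centered at $o$, with inradius $\sin36\dg$ and circumradius $\tan36\dg<3/4$. So no point lies in all the $H_i$, and a point that lies in none of them is within distance $3/4$ of $o$.

Suppose that $q$ lies in some $W_i$. It does not lie in all of them, so we may choose $i$ with $q\in W_i\setminus W_{i+1}$. Then $q$ is to the right of some edge $\dl{yy'}$ of $X_{i+1}$. Consider the set $X_i\cup\{y,y',q\}$ of $n$ points. Observation~\ref{obs:hull} applies to each edge of $X_i$ and to $\dl{y'y}$, so all points other than $q$ are vertices of its convex hull. As $P$ is $n$-gon-free, $q$ is not a vertex, and hence $q\in\conv(X_i\cup X_{i+1})$.

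It remains to rule out that $q$ lies in no $W_i$. We first note that $H_i\setminus W_i\subseteq H_{i-1}$. Indeed, a point of $H_i$ to the right of an edge of $A_i$ lies in a wedge with apex within $O(\veps)$ of $v_i$, whose directions at $v_i$ range from about $198\dg$ to about $251\dg$. The half-plane $H_{i-1}$ contains the apex, and in the same frame it contains all directions from about $126\dg$ to about $306\dg$. So if $q$ were in one $H_i$, it would be in all five. Therefore $q$ is within distance $3/4$ of $o$, and in particular $q\in\Pi$.

By symmetry, assume that $q$ lies in the triangle $ov_2v_3$. The angle $\angle ov_0q$ is at most
\[
\arctan\frac{\frac34\sin36\dg}{1+\frac34\cos36\dg}<16\dg ,
\]
so $q$ is seen from $v_0$ in a direction between $38\dg$ and $70\dg$. As $q\notin W_2$, it is to the right of some edge $\dl{zz'}$ of $X_2$. We claim that the $n$ points of $A_0\cup\{v_1,z,z',q\}$ are in convex position. Observation~\ref{obs:hull} applies to each edge of $A_0$ and to $\dl{z'z}$. The point $v_1$ is a vertex of $\Pi$, which contains the whole set. Finally, $q$ is a vertex, because the other points are within $\veps$ of the triangle $v_0v_1v_2$, while $q$ lies beyond the diagonal $v_0v_2$ by a fixed margin. This is a contradiction.
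\end{proof}

\subsubsection*{Finishing the proof}

Let $\gamma_i$ be the path along the boundary of $\Pi$ from $\frac34v_{i-1}+\frac14v_i$ through $v_i$ to $\frac34v_i+\frac14v_{i+1}$. Let $N_i$ be the set of points within distance $\veps$ of $\gamma_i$. The five paths cover the boundary of $\Pi$, so by Lemma~\ref{lem:locate} the five regions $N_i$ cover $P$.

\begin{lemma}\label{lem:convex}
For each $i$, the set $P\cap N_i$ is in convex position.
\end{lemma}

\begin{proof}
By symmetry we take $i=1$. Write $e=e_0$, and let $w$ be the first point of $A_4$. We will use two chains of $n-3$ points: the chain $X_0$, which runs from $e$ to $v_0$, and the chain $Y$ consisting of $A_4$ followed by $e$.

The path $\gamma_1$ is seen from $v_0$ in directions in $[0\dg,13\dg]$, from $v_4$ in directions in $[12\dg,54\dg]$, and from $v_2$ in directions in $[72\dg,108\dg]$. Hence $N_1$ lies to the left of all edges of $X_0$ and $Y$, and to the right of all edges of $X_2$. In particular, from any point of $N_1$, the points
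\begin{equation}\label{eq:order}
w,\dots,v_4,\ e,\dots,v_0
\end{equation}
of $Y$ and $X_0$ are seen in this counterclockwise order, within an angle smaller than $180\dg$.

For $p,p'\in P\cap N_1$, write $p\prec p'$ if $e$ is to the left of $\dl{pp'}$. This is the angular order around $e$, and it is a linear order. By Observation~\ref{obs:sides}, it reverses the order of the chain $X_1$. Call a triple $p_1\prec p_2\prec p_3$ a \emph{peak} if it is oriented counterclockwise. If there is no peak, then all increasing triples are clockwise, and so $P\cap N_1$ is in convex position. We show in three steps that there is no peak.

\medskip\noindent
\emph{Step 1. For every peak $(p_1,p_2,p_3)$, the point $v_0$ is to the right of $\dl{p_1p_2}$ and the point $w$ is to the right of $\dl{p_2p_3}$.}

The points to the left of both lines form the open angle at $p_2$ that runs counterclockwise from $p_3$ to $p_1$. This angle contains $e$. If $v_0$ is to the left of $\dl{p_1p_2}$, then by~\eqref{eq:order} the angle contains all of $X_0$. In that case Observation~\ref{obs:hull} applies to $\dl{p_1p_2}$, to $\dl{p_2p_3}$, and to each edge of $X_0$, so $X_0\cup\{p_1,p_2,p_3\}$ is an $n$-gon. Likewise, if $w$ is to the left of $\dl{p_2p_3}$, then the angle contains all of $Y$, and $Y\cup\{p_1,p_2,p_3\}$ is an $n$-gon.

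\medskip\noindent
\emph{Step 2. For every $p\in P\cap N_1$ other than $v_1$, the clusters $X_0$ and $X_4$ are to the left of $\dl{v_1p}$.}

Let $\dl{tv_1}$ be the last edge of $X_1$, and suppose that $p$ is to its right. Assume first that $p$ is also to the right of another edge $\dl{yy'}$ of $X_1$, so that $v_1\prec t\preceq y'\prec y$. If $p\prec y'$, then $(p,y',y)$ is a peak with $w$ to the left of $\dl{y'y}$. Otherwise $(v_1,t,p)$ is a peak with $v_0$ to the left of $\dl{v_1t}$. Both contradict Step~1.

So $p$ is to the left of all other edges of $X_1$. Take any edge $\dl{zz'}$ of $X_2$. Then $X_1\cup\{z,z',p\}$ is an $n$-gon: Observation~\ref{obs:hull} applies to $\dl{z'z}$ and to all edges of $X_1$ but the last, $v_1$ is a vertex of $\Pi$, and $p$ is the only point to the right of $\dl{tv_1}$. This contradiction shows that $p$ is not to the right of $\dl{tv_1}$.

Since $p\in\Pi$, it follows that $p$ is seen from $v_1$ in a direction between $0\dg$ and $71\dg+\veps$. The clusters $X_4$ and $X_0$ are seen in directions $72\dg+O(\veps)$ and $108\dg+O(\veps)$, which proves Step~2.

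\medskip\noindent
\emph{Step 3. There is no peak.}

Suppose that $(p_1,p_2,p_3)$ is one. By Step~2, $v_1$ is the least element of the order $\prec$, so $v_1\prec p_2$. The line $\dl{p_2p_3}$ has $e$ on its left and, by Step~1, $w$ on its right. By~\eqref{eq:order}, $p_3$ therefore lies in the convex angle at $p_2$ spanned by $w$ and $e$. Both $w$ and $e$ are to the left of $\dl{v_1p_2}$ by Step~2, and hence so is $p_3$. Thus $(v_1,p_2,p_3)$ is a peak. But $v_0$ is to the left of $\dl{v_1p_2}$ by Step~2, contrary to Step~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The set $P_0$ has $5(n-3)$ points and is $n$-gon-free by Lemma~\ref{lem:gfree}. Any $P$ as in the statement is the union of the five sets $P\cap N_i$. Each of them is in convex position by Lemma~\ref{lem:convex}, and so has at most $n-1$ points.
\end{proof}

\section{Final remarks}\label{sec:remarks}

The upper and lower bounds now differ asymptotically by a factor of $2$ for cups and caps, and by a factor of $5/2$ for convex polygons.

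\begin{problem}
Do $\sat_{\sf c}(k,k)/k$ and $\sat_{\sf g}(n)/n$ converge? If so, what are the limits?
\end{problem}

The lower bound $2n-4$ makes no use of the absence of $n$-gons, and it is exact for semisaturation~\cite{DKMTWZ}. Any improvement must therefore separate the two notions.

\begin{problem}
Is there a constant $c>0$ such that $\sat_{\sf g}(n)\ge(2+c)n$ for all large $n$?
\end{problem}

The Erd\H{o}s--Szekeres set of $2^{n-2}$ points is $n$-gon-saturated~\cite{DDSZ}. So saturated sets of both linear and exponential size exist, and one may ask what lies in between.

\begin{problem}
Which numbers between $5n$ and $2^{n-2}$ are sizes of $n$-gon-saturated sets?
\end{problem}

\end{document}
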